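\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}

\title{Pointwise inequalities for Sobolev functions on domains with narrow necks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the bounded Gromov hyperbolic domains, and in particular the bounded simply connected planar domains, on which $W^{1,q}=M^{1,q}$ for all $p\le q\le\infty$. They are the quasiconvex ones whose necks satisfy a condition of Muckenhoupt type. For cusps with a non-monotone profile this becomes a one-dimensional criterion, and it has a weak type version for $p=1$. On an arbitrary domain, the equality $W^{1,p}=M^{1,p}$ follows from a weak type estimate and persists when $p$ is slightly increased. The Sobolev extension property persists as well.
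\end{abstract}

\maketitle

\section{Introduction}

Sobolev functions on $\R^n$ can be recognized without taking derivatives. Haj\l asz \cite{H} showed that, for $1<p\le\infty$, a function $u\in L^p(\R^n)$ lies in $W^{1,p}(\R^n)$ exactly when some $0\le g\in L^p(\R^n)$ satisfies
\begin{equation}\label{haj}
|u(x)-u(y)|\le |x-y|\,(g(x)+g(y))
\end{equation}
for all $x,y$ outside a null set. On a domain $\Omega\subset\R^n$, $n\ge2$, the same requirement defines the space $M^{1,p}(\Omega)$. It is always contained in $W^{1,p}(\Omega)$, strictly so if $p=1$ \cite{KS}. This paper concerns the following question from \cite{EKMZ}.
\begin{center}
\emph{Which geometric property of $\Omega$ makes the two spaces equal?}
\end{center}

Suppose that $\Omega$ satisfies the measure density condition
\begin{equation}\label{md}
|B(x,r)\cap\Omega|\ge cr^n\qquad\text{for } x\in\Omega,\ 0<r<1 .
\end{equation}
Then, for $1<p<\infty$, equality holds if and only if $\Omega$ is a $W^{1,p}$-extension domain \cite{HKT}; see \cite{MM} for a recent nonlocal criterion in this setting. Without \eqref{md}, the main known examples are the cusps
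\begin{equation}\label{cusp}
\Omega_\psi=\{(t,x)\in(0,2)\times\R^{n-1}:\ |x|<\psi(t)\},
\end{equation}
where $\psi>0$ is left continuous, and constant on $[1,2)$. Romanov \cite{R} obtained equality for power functions $\psi$ and large $p$. Eriksson-Bique, Koskela, Mal\'y and Zhu \cite{EKMZ} obtained it for every increasing $\psi$ and every $1<p\le\infty$. Zhu \cite{Z} then replaced the round cross-section by a star-shaped one, and showed that equality holds on the cusp exactly when it holds on the cross-section. The last two proofs move points parallel to the axis, so they depend on the monotonicity of $\psi$.

We give a necessary and sufficient condition in a class of domains that requires no axis, symmetry or monotonicity. Write $d(z)=\dist(z,\partial\Omega)$.

\begin{defn}\label{sep}
A bounded domain $\Omega$ has the \emph{separation property} if there is $C_0\ge1$ such that any $x,y\in\Omega$ are joined by a rectifiable curve $\gamma\subset\Omega$ with the following property. Every curve $\beta\subset\Omega$ from $x$ to $y$ satisfies $\len(\gamma)\le C_0\len(\beta)$ and meets $B(z,C_0d(z))$ for each $z\in\gamma$.
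\end{defn}

Conditions of this type go back to \cite{BK}. If $\Omega$ is Gromov hyperbolic in the quasihyperbolic metric, then its quasihyperbolic geodesics have the required property \cite{BHK,BB}. So the class contains all bounded simply connected planar domains, and all bounded quasiconformal images of uniform domains in $\R^n$.

For a Whitney cube $Q$ of $\Omega$, let $z_Q$ be its center, $r_Q$ its diameter, and $\Lambda B_Q$ the closed ball with center $z_Q$ and radius $\Lambda r_Q$. Call $Q$ a \emph{$\Lambda$-neck} for nonempty sets $E,F\subset\Omega$ if $E\cup F$ misses $2\Lambda B_Q$ and every curve in $\Omega$ from $E$ to $F$ meets $\Lambda B_Q$. Let $\cN_\Lambda(E,F)$ be the family of these cubes. For $1\le p<\infty$, we say that $\Omega$ satisfies the \emph{neck condition} \eqref{Np} if for each $\Lambda\ge1$ there is $C$ such that
\begin{equation}\label{Np}\tag{$N_p$}
\min\{|E|,|F|\}\,\Big(\sum_{Q\in\cN_\Lambda(E,F)}r_Q^{\frac{p-n}{p-1}}\Big)^{p-1}\le C\diam(E\cup F)^p
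\end{equation}
for all nonempty measurable $E,F\subset\Omega$. For $p=1$ the second factor means $\sup r_Q^{1-n}$. Our main theorem is the following.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$ be a bounded domain with the separation property. For $1<p<\infty$ the following are equivalent.
\begin{enumerate}
\item[(a)] $W^{1,q}(\Omega)=M^{1,q}(\Omega)$ for $q=p$ and for $q=\infty$.
\item[(b)] $\Omega$ is quasiconvex and satisfies \eqref{Np}.
\item[(c)] There is $p_0<p$ such that $W^{1,q}(\Omega)=M^{1,q}(\Omega)$, with equivalent norms, for all $p_0<q\le\infty$.
\end{enumerate}
Moreover, if $\Omega$ is quasiconvex and $1\le p<\infty$, then \eqref{Np} is equivalent to the following truncation property. For every $u\in W^{1,p}(\Omega)$ and $\lambda>0$ there is a set $Z$ such that
\begin{equation}\label{LT}
u|_{\Omega\setminus Z}\text{ is $C\lambda$-Lipschitz}\quad\text{and}\quad
|Z|\le \frac C{\lambda^{p}}\int_{\{|\nabla u|>\lambda\}}|\nabla u|^p .
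\end{equation}
\end{theorem}

For the domains \eqref{cusp} the criterion becomes explicit. The next theorem covers all increasing profiles and all Lipschitz profiles.

\begin{theorem}\label{tube}
Let $\Omega_\psi$ be as in \eqref{cusp}, and suppose that $\psi(t)+Lt$ is increasing for some $L\ge0$. Let $1<p<\infty$. Then $W^{1,p}(\Omega_\psi)=M^{1,p}(\Omega_\psi)$ if and only if
\begin{equation}\label{Ap}\tag{$A_p$}
\min\Big\{\int_{s_1}^{s_2}\psi^{n-1},\int_{s_3}^{s_4}\psi^{n-1}\Big\}\Big(\int_{s_2}^{s_3}\psi^{-\frac{n-1}{p-1}}\Big)^{p-1}\le C(s_4-s_1)^p
\end{equation}
for all $0\le s_1<s_2<s_3<s_4\le2$. In that case Theorem \ref{main}{\rm(c)} holds. Condition $(A_1)$, in which the last factor on the left means $\sup_{(s_2,s_3)}\psi^{1-n}$, implies \eqref{LT} with $p=1$.
\end{theorem}

An increasing $\psi$ satisfies \eqref{Ap} with $C=1$ for every $p\ge1$, as one sees by comparing $\psi$ with $\psi(s_2)$. We thus recover the theorem of \cite{EKMZ}, together with a weak type endpoint at $p=1$. Without monotonicity the answer depends on $p$. For instance, let $\psi(t)=t\,(e^{-1/t}+|\sin(\pi\log_2t)|^\alpha)$ on $(0,1]$, with $\alpha\ge1$. Then \eqref{Ap} reduces to Muckenhoupt's condition for the weight $|t|^{\alpha(n-1)}$, and the spaces agree exactly for $p>1+\alpha(n-1)$.

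One ingredient of the proof needs no hypothesis on the domain at all.

\begin{theorem}\label{open}
Let $\Omega\subset\R^n$ be any domain and $1<p<\infty$. Then $W^{1,p}(\Omega)=M^{1,p}(\Omega)$ if and only if, for all $\lambda>0$, every $u\in W^{1,p}(\Omega)$ is $\lambda$-Lipschitz outside a set of measure at most $C\lambda^{-p}\|u\|^p_{W^{1,p}(\Omega)}$. In that case there is $0<\varepsilon<p-1$ such that
\begin{enumerate}
\item[(i)] $\|u\|_{M^{1,q}(\Omega)}\le C\|u\|_{W^{1,q}(\Omega)}$ whenever $u\in M^{1,q}(\Omega)$ and $|q-p|\le\varepsilon$;
\item[(ii)] $W^{1,q}(\Omega)=M^{1,q}(\Omega)$ for $p\le q\le p+\varepsilon$.
\end{enumerate}
In particular, every $W^{1,p}$-extension domain is a $W^{1,q}$-extension domain for all $q>p$ close enough to $p$.
\end{theorem}

The last assertion is known for $p>n$ \cite{K} and for bounded simply connected planar domains \cite{KRZ}. We are not aware of an earlier proof for general domains and $p<n$.

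For each $1<s<2$ there is a Jordan domain that is a $W^{1,p}$-extension domain exactly for $1\le p<s$ \cite{KYZ}. Hence $\varepsilon$ must depend on $\Omega$, and the exponent $q=\infty$ cannot be omitted from Theorem \ref{main}(a). We do not obtain a geometric criterion for a single finite $p$ on domains that are not quasiconvex, or that lack the separation property. In particular, our results do not contain the reduction theorem of \cite{Z}.

Lipschitz truncation goes back to \cite{AF}. The averaging of truncations in Section \ref{s3} is an idea of Keith and Zhong \cite{KZ}, see also \cite{KLVZ}; here it is used without a doubling measure or a Poincar\'e inequality. The exchange of partners in Lemma \ref{all} is the usual monotonicity argument of optimal transport.

\section{Definitions and Preliminaries}

The letters $c$ and $C$ denote positive constants that may change from line to line, and ``increasing'' is meant in the weak sense. The mean of $u$ over a set $A$ is $u_A$. A domain is \emph{quasiconvex} if any two of its points $x,y$ are joined in it by a curve of length at most $C|x-y|$. We use the norms
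\[
\|u\|_{W^{1,p}}=\|u\|_p+\|\nabla u\|_p,\qquad \|u\|_{M^{1,p}}=\|u\|_p+\inf\|g\|_p,
\]
where the infimum is over all $g\ge0$ that satisfy \eqref{haj} outside a null set. We need three known facts.

\begin{enumerate}
\item[(F1)] $M^{1,p}(\Omega)$ is a Banach space that embeds boundedly into $W^{1,p}(\Omega)$ \cite{H}. So if the two spaces agree as sets, their norms are equivalent.
\item[(F2)] A bounded domain satisfies $W^{1,\infty}=M^{1,\infty}$ if and only if it is quasiconvex \cite[Theorem 7]{HKT}.
\item[(F3)] For $1<p<\infty$, a domain is a $W^{1,p}$-extension domain if and only if it satisfies \eqref{md} and $W^{1,p}=M^{1,p}$ \cite{HKT}.
\end{enumerate}

The Whitney cubes are closed dyadic cubes with disjoint interiors that cover $\Omega$, and $r_Q\le d(z)\le5r_Q$ for $z\in Q$. Touching cubes have comparable sizes, and the cubes $Q^*=\frac98Q\subset\Omega$ have bounded overlap \cite[Chapter VI]{S}. Bojarski's lemma \cite{B} gives, for $1\le p<\infty$ and $c_Q\ge0$,
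\begin{equation}\label{boj}
\int_{\R^n}\Big(\sum_Qc_Q\mathbf 1_{\Lambda B_Q}\Big)^p\le C(n,p,\Lambda)\sum_Qc_Q^p\,r_Q^n .
\end{equation}
By H\"older's inequality and its converse, \eqref{Np} is equivalent to requiring that
\begin{equation}\label{dual}
\min\{|E|,|F|\}\Big(\sum_Qa_Q\Big)^p\le C\diam(E\cup F)^p\sum_Qa_Q^p\,r_Q^{n-p}
\end{equation}
for all finite families of numbers $a_Q\ge0$, $Q\in\cN_\Lambda(E,F)$.

\section{Lipschitz truncations}\label{s3}

Say that $u$ is \emph{$\lambda$-tame} on a set if, on that set, it is $\lambda$-Lipschitz and $|u|\le\lambda$. By McShane's theorem and truncation, such a function has a $\lambda$-tame extension to $\R^n$. Put
\[
m_u(\lambda)=\inf\{|Z|:\ u\text{ is $\lambda$-tame on }\Omega\setminus Z\},\qquad Du=|u|+|\nabla u| .
\]
A \emph{gauge} of $u$ is a measurable $g\colon\Omega\to[0,\infty]$ such that $u$ is $\lambda$-tame on $\{g\le\lambda\}$ for each $\lambda>0$. A gauge satisfies $|u|\le g$ and \eqref{haj}. Conversely, if $g$ satisfies \eqref{haj}, then $|u|+2g$ becomes a gauge after a change on a null set. So $\|u\|_{M^{1,q}}$ is comparable to the infimum of the $L^q$-norms of the gauges of $u$. If $u\in W^{1,1}_{\rm loc}(\Omega)$, comparison with the tame extensions shows that $Du\le2g$ a.e.\ for every gauge $g$.

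\begin{lemma}\label{gauge}
Let $\Phi\colon(0,\infty)\to(0,\infty)$ be increasing with $2\Phi(t)\le\Phi(2t)\le C_\Phi\Phi(t)$, and set $\Phi(0)=0$, $\Phi(\infty)=\infty$. Let $N_\Phi(u)$ be the infimum of $\int_\Omega\Phi(g)$ over the gauges $g$ of $u$. Then
\[
C_\Phi^{-1}N_\Phi(u)\le\sum_{j\in\mathbb Z}\Phi(2^j)\,m_u(2^j)\le2N_\Phi(u).
\]
\end{lemma}

\begin{proof}
For a gauge $g$ we have $m_u(2^j)\le|\{g>2^j\}|$, and $\sum_{2^j<t}\Phi(2^j)\le2\Phi(t)$. This gives the second inequality. If $u$ is $2^j$-tame outside $Z_j$ for each $j$, then $g=\sup_j2^{j+1}\mathbf 1_{Z_j}$ is a gauge, and $\int\Phi(g)\le C_\Phi\sum_j\Phi(2^j)|Z_j|$. This gives the first.
\end{proof}

The next lemma turns a weak type bound into a strong one.

\begin{lemma}\label{apriori}
Let $1<p<\infty$, and suppose that
\begin{equation}\label{weak}
m_w(\lambda)\le C_*\lambda^{-p}\int_\Omega(Dw)^p\qquad\text{for all }w\in W^{1,p}(\Omega),\ \lambda>0 .
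\end{equation}
There are $0<\varepsilon<p-1$ and $C$, depending only on $p$ and $C_*$, with the following property. Let $\Phi(t)=t^p\omega(t)$, where $\omega>0$ and $\omega(s)\le\max\{s/t,t/s\}^\varepsilon\,\omega(t)$ for all $s,t>0$. If $u\in W^{1,1}_{\rm loc}(\Omega)$ and $N_\Phi(u)<\infty$, then $N_\Phi(u)\le C\int_\Omega\Phi(Du)$.
\end{lemma}

\begin{proof}
Let $k\ge2$ be an integer to be chosen, and let $\varepsilon=\min\{1/k,(p-1)/2\}$. Then Lemma \ref{gauge} applies with $C_\Phi=2^{p+1}$. The constants $C$ below do not depend on $k$.

Take a gauge $g$ with $\int\Phi(g)<\infty$. The sets $E_j=\{g>2^j\}$ have finite measure. Let $u_j$ be $2^j$-tame on $\Omega$ and equal to $u$ outside $E_j$. For $i\in\mathbb Z$ put
\[
v_i=\frac1k\sum_{j=i-k}^{i-1}u_j,\qquad w_i=\frac1k\sum_{j=i+k+1}^{i+2k}u_j-v_i .
\]
The function $w_i$ is bounded and Lipschitz and vanishes outside $E_{i-k}$, so $w_i\in W^{1,p}(\Omega)$. Also $v_i$ is $2^{i-1}$-tame, and $u=v_i+w_i$ outside $E_{i+k}$. By \eqref{weak},
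\begin{equation}\label{step}
\Phi(2^i)\,m_u(2^i)\le\Phi(2^i)|E_{i+k}|+C\omega(2^i)\int_\Omega(Dw_i)^p .
\end{equation}
Almost everywhere, $Du_j=Du$ outside $E_j$ and $Du_j\le2^{j+1}$ on $E_j$. Hence
\[
Dw_i\le2Du\,\mathbf 1_{\{2^{i-k}<g\le2^{i+2k}\}}+\frac4k\min\{g,2^{i+2k}\}\,\mathbf 1_{\{g>2^{i-k}\}}\quad\text{a.e.}
\]

Consider a point where $0<g<\infty$. There are $3k$ indices $i$ with $2^{i-k}<g\le2^{i+2k}$, and they satisfy $\omega(2^i)\le4\omega(g)$. For the indices with $2^{i+2k}<g$ we use $\omega(2^i)\le4\omega(2^{i+2k})$ and $\sum\Phi(2^{i+2k})\le2\Phi(g)$. This gives
\[
\sum_i\omega(2^i)(Dw_i)^p\le Ck\,\omega(g)(Du)^p+Ck^{1-p}\Phi(g).
\]
If $Du\le g/k$, then $\omega(g)(Du)^p\le k^{-p}\Phi(g)$. Otherwise $g/k<Du\le2g$, and $\omega(g)(Du)^p\le2\Phi(Du)$. Finally, $\sum_i\Phi(2^i)|E_{i+k}|\le2^{1-k}\int\Phi(g)$. Summing \eqref{step} over $i$ and using Lemma \ref{gauge}, we obtain
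\[
N_\Phi(u)\le C(2^{-k}+k^{1-p})\int_\Omega\Phi(g)+Ck\int_\Omega\Phi(Du).
\]
Since $p>1$, we can fix $k$ so that the first coefficient is at most $1/2$. Now take the infimum over $g$ and absorb the first term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
If the spaces agree, the weak type bound follows from (F1) and Chebyshev's inequality. Conversely, assume that bound. Adding $\{|w|>\lambda\}$ to the exceptional set gives \eqref{weak}. Lemma \ref{apriori} with $\omega(t)=t^{q-p}$ proves (i). By (F1), $M^{1,q}(\Omega)$ is therefore a closed subspace of $W^{1,q}(\Omega)$ for $|q-p|\le\varepsilon$. Functions with bounded support are dense in $W^{1,q}(\Omega)$. So for (ii) it suffices to show that each such function $u$ lies in $M^{1,q}(\Omega)$.

Let $q=p$. Choose sets $Z_\lambda$ with $\sup_\lambda\lambda^p|Z_\lambda|<\infty$, and $\lambda$-tame functions $u_\lambda$ that equal $u$ outside $Z_\lambda$. Let $\zeta$ be $1$-tame on $\R^n$, compactly supported, and equal to $1$ on the support of $u$. Then $\zeta u_\lambda\in M^{1,p}(\Omega)$. This function equals $u$ outside $Z_\lambda$, and $D(\zeta u_\lambda)\le3\lambda$. As $\lambda\to\infty$, these functions stay bounded in $W^{1,p}(\Omega)$ and converge to $u$ in measure, hence weakly. A closed subspace is weakly closed, so $u\in M^{1,p}(\Omega)$.

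Let $p<q\le p+\varepsilon$. Then $u\in W^{1,p}(\Omega)=M^{1,p}(\Omega)$. So Lemma \ref{apriori} applies with $\omega(t)=\min\{t,R\}^{q-p}$ for any $R>0$. With Lemma \ref{gauge} it gives
\[
\sum_j2^{jp}\min\{2^j,R\}^{q-p}\,m_u(2^j)\le C\int_\Omega(Du)^q .
\]
Letting $R\to\infty$ and using Lemma \ref{gauge} again, we get $u\in M^{1,q}(\Omega)$. The assertion on extension domains follows from (ii) and (F3).
\end{proof}

We close the section with the necessity of the neck condition.

\begin{lemma}\label{nec}
Let $\Omega$ be bounded and quasiconvex, and let $1\le p<\infty$. Suppose either that \eqref{LT} holds, or that $p>1$ and $\|u\|_{M^{1,p}}\le C\|u\|_{W^{1,p}}$ for all $u\in M^{1,p}(\Omega)$. Then
\begin{equation}\label{cap}
\min\{|E|,|F|\}\le C\diam(E\cup F)^p\int_\Omega|\nabla u|^p
\end{equation}
whenever $u$ is Lipschitz, $u=1$ on $E$ and $u=0$ on $F$. Moreover, \eqref{Np} holds.
\end{lemma}

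\begin{proof}
We claim that a Lipschitz function $u$ is $\lambda$-Lipschitz outside a set of measure at most $C\lambda^{-p}\|\nabla u\|_p^p$. This is clear from \eqref{LT}, so consider the second hypothesis. For a cube $P$ that meets $\Omega$, inequality \eqref{haj} gives
\[
\int_{P\cap\Omega}|u-u_{P\cap\Omega}|^p\le C(\diam P)^p\int_{P\cap\Omega}g^p.
\]
Using a fine grid of cubes, we see that bounded subsets of $M^{1,p}(\Omega)$ are totally bounded in $L^p(\Omega)$. The usual compactness argument then yields $\|u-u_\Omega\|_p\le C\|\nabla u\|_p$ for $u\in M^{1,p}(\Omega)$. So $\|u-u_\Omega\|_{M^{1,p}}\le C\|\nabla u\|_p$, and the claim follows from Chebyshev's inequality.

For $\lambda=1/(2\diam(E\cup F))$ the exceptional set must contain $E$ or $F$. This proves \eqref{cap}.

For $Q\in\cN_\Lambda(E,F)$, let $V_Q$ be the union of the components of $\Omega\setminus\Lambda B_Q$ that meet $E$, and put
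\[
\chi_Q=\mathbf 1_{V_Q}\min\Big\{1,\frac{\dist(\cdot,\Lambda B_Q)}{\Lambda r_Q}\Big\}.
\]
Then $\chi_Q=1$ on $E$ and $\chi_Q=0$ on $F$. The function $\chi_Q$ is locally Lipschitz with $|\nabla\chi_Q|\le r_Q^{-1}\mathbf 1_{2\Lambda B_Q}$, so it is Lipschitz by quasiconvexity. Applying \eqref{cap} and \eqref{boj} to $u=\sum a_Q\chi_Q/\sum a_Q$ gives \eqref{dual}.
\end{proof}

\section{Proof of the Main theorem}

Let us first outline how \eqref{Np} leads to \eqref{LT}. Away from the set where the maximal function of $|\nabla u|$ is large, a large difference $u(x)-u(y)$ can only build up in necks between $x$ and $y$. These necks can be arranged in a tree. For pairs at a fixed distance, \eqref{Np} bounds the measure of the points that have to be removed. The difficulty is to add these bounds over all distances, because one neck may serve pairs of many sizes. We overcome it by pairing the points anew.

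Until the proof of Theorem \ref{main}, we assume that $1\le p<\infty$, and that $\Omega$ is bounded and quasiconvex, has the separation property, and satisfies \eqref{Np}. Let $C_0$ be a constant for both quasiconvexity and separation, and put
\[
\Lambda_0=5C_0+1,\qquad\Lambda=(2C_0+1)\Lambda_0 .
\]
Fix a family $\mathcal A$ of Whitney cubes and a measurable set $G\subset\Omega$ such that
\begin{equation}\label{away}
G\cap2\Lambda B_Q=\emptyset\qquad\text{for all }Q\in\mathcal A .
\end{equation}
No constant will depend on $\mathcal A$ or $G$.

Fix $z_0\in\Omega$, and let $h(z)$ be the infimum of the lengths of the curves in $\Omega$ from $z_0$ to $z$. The function $h$ is $C_0$-Lipschitz. Put $t_Q=h(z_Q)+C_0\Lambda_0r_Q$, so that $h\le t_Q$ on $\Omega\cap\Lambda_0B_Q$. A \emph{branch} of $Q\in\mathcal A$ is a component $S$ of $\{h>t_Q\}$ such that $S$ meets $G$, and every curve in $\Omega$ from $z_0$ to $S$ meets $\Lambda_0B_Q$.

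\begin{lemma}\label{branch}
Let $Q\in\mathcal A$, and let $S$ be a branch of $Q$.
\begin{enumerate}
\item[(1)] $\Omega\cap\partial S\subset\Lambda B_Q$, and $|x-z_Q|\le2(h(x)-t_Q)$ for $x\in G\cap S$.
\item[(2)] If $x\in G\cap S$ and $y\in G\setminus S$, then $h(x)-t_Q\le C_0|x-y|$ and $r_Q<C_0|x-y|$. Moreover, $|x-z_Q|$ and $|y-z_Q|$ are at most $2C_0|x-y|$.
\item[(3)] $Q$ has at most $C(n,C_0)$ branches.
\item[(4)] If $x,y\in G$ and every curve in $\Omega$ from $x$ to $y$ meets $\Lambda_0B_Q$, then some branch of $Q$ contains exactly one of $x,y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that every curve from $z_0$ to $z$ meets $\Lambda_0B_Q$. Splitting such a curve at a point of this ball, we find
\begin{equation}\label{height}
|z-z_Q|\le h(z)-t_Q+\Lambda r_Q .
\end{equation}
This holds on $S$, and by continuity on $\Omega\cap\partial S$, where $h=t_Q$. Together with \eqref{away}, it proves (1).

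In (2), a curve of length at most $C_0|x-y|$ from $x$ to $y$ meets $\partial S$. This bounds $h(x)-t_Q$. By (1) it also gives $|x-z_Q|\le\Lambda r_Q+C_0|x-y|$, and the same for $y$. The remaining estimates follow from \eqref{away}.

By (1) and \eqref{away}, $h$ exceeds $t_Q+r_Q$ somewhere in $S$. Since $z_0\notin S$, we have $\inf_Sh=t_Q$. So each branch contains a point where $h=t_Q+r_Q$, and this point lies in $(\Lambda+1)B_Q$ by \eqref{height}. A curve that joins two such points in different branches has length at least $2r_Q$. Hence these points are $2r_Q/C_0$-separated, and (3) follows.

In (4), the points $x,y$ cannot both be joined to $z_0$ outside $\Lambda_0B_Q$. Say $x$ cannot. Then $h(x)>t_Q$ by \eqref{height} and \eqref{away}. The component of $\{h>t_Q\}$ that contains $x$ is path connected and misses $\Lambda_0B_Q$. It is therefore a branch, and it does not contain $y$.
\end{proof}

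Let $\cE$ be the set of all pairs $e=(Q_e,S_e)$ with $Q_e\in\mathcal A$ and $S_e$ a branch of $Q_e$. We write $r_e,z_e,t_e$ for the quantities attached to $Q_e$. Since the $S_e$ are components of superlevel sets of one function,
\begin{equation}\label{nested}
S_e\cap S_{e'}\ne\emptyset\ \text{ and }\ t_e\le t_{e'}\quad\Longrightarrow\quad S_{e'}\subset S_e .
\end{equation}
For nonnegative weights $a=(a_e)_{e\in\cE}$ define
\[
A_a(x,y)=\sum_{e:\ x\in S_e,\ y\notin S_e}a_e,\qquad\|a\|^p=\sum_ea_e^p\,r_e^{n-p}.
\]

We now discretize. Let $\cE'\subset\cE$ be finite and nonempty. Choose a power of two $\eta$ with $C_0\sqrt n\,\eta<\min_{e\in\cE'}r_e$. By Lemma \ref{branch}(2), two points of $G$ at distance at most $\sqrt n\,\eta$ lie in the same sets $S_e$, $e\in\cE'$. Split $G$ into a remainder and finitely many \emph{cells} of equal measure $\delta$, each contained in a half-open dyadic cube of side $\eta$. By taking $\delta$ small we can make the measure of the remainder as small as we wish. Let $X$ consist of one point from each cell.

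The first estimate deals with a single scale.

\begin{lemma}\label{one}
Let $a$ be supported in $\cE'$. Let $(x_i,y_i)$ be pairs of points of $X$ such that the $x_i$ are distinct, the $y_i$ are distinct, and $|x_i-y_i|\le s$. Then
\[
\delta\sum_iA_a(x_i,y_i)^p\le Cs^p\|a\|^p .
\]
\end{lemma}

\begin{proof}
The left side vanishes if $s<\eta$, so we may assume that $s=2^J\eta$ with an integer $J\ge0$. For dyadic cubes $P,P'$ that meet $G$ in positive measure, put
\[
\cE_P=\{e\in\cE':\ |P\cap G\cap S_e|>\tfrac12|P\cap G|\},\qquad
\Delta(P,P')=\sum_{e\in\cE_P\setminus\cE_{P'}}a_e .
\]
Note that $\Delta$ satisfies the triangle inequality. We claim that, if the sides of $P,P'$ and their distance are at most $2\sigma$, then
\begin{equation}\label{two}
\min\{|P\cap G|,|P'\cap G|\}\,\Delta(P,P')^p\le C\sigma^p\sum_{e:\ \dist(z_e,P)\le C\sigma}a_e^p\,r_e^{n-p}.
\end{equation}
Indeed, suppose that $\cE_P\setminus\cE_{P'}\neq\emptyset$. The sets $S_e$ with $e\in\cE_P\setminus\cE_{P'}$ intersect pairwise, so they are nested by \eqref{nested}. Let $S_-$ be the smallest and $S_+$ the largest. Put $E=P\cap G\cap S_-$ and $F=(P'\cap G)\setminus S_+$. Then $|E|\ge\frac12|P\cap G|$ and $|F|\ge\frac12|P'\cap G|$. Each of these $S_e$ contains $E$ and misses $F$. By Lemma \ref{branch}(1),(2) and \eqref{away}, we have $Q_e\in\cN_\Lambda(E,F)$ and $\dist(z_e,P)\le C\sigma$. Thus \eqref{two} follows from \eqref{dual} and Lemma \ref{branch}(3).

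For $x\in X$ and $0\le j\le J$, let $P_j(x)$ be the dyadic cube of side $2^{-j}s$ that contains $x$. Then $\cE_{P_J(x)}=\{e\in\cE':x\in S_e\}$, and hence
\[
A_a(x,y)\le\Delta(P_0(x),P_0(y))+\sum_{j=1}^J\Big(\Delta(P_j(x),P_{j-1}(x))+\Delta(P_{j-1}(y),P_j(y))\Big).
\]
Fix one term on the right, of level $j$, and evaluate it at the pairs $(x_i,y_i)$. A given pair of cubes $(P,P')$ arises from at most $\delta^{-1}\min\{|P\cap G|,|P'\cap G|\}$ indices $i$. A given $e$ occurs on the right of \eqref{two}, with $\sigma=2^{-j}s$, for a bounded number of these pairs of cubes. So the $\ell^p$-norm of the term with respect to $i$ is at most $C\delta^{-1/p}2^{-j}s\|a\|$. Minkowski's inequality completes the proof.
\end{proof}

The next lemma is the main estimate.

\begin{lemma}\label{all}
For any nonnegative weights $a$ there is a set $Z\subset G$ with $|Z|\le C\|a\|^p$ such that
\[
A_a(x,y)\le3(C_0+1)|x-y|\qquad\text{for all }x,y\in G\setminus Z .
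\]
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to counting pairs.} Suppose first that the support $\cE'$ of $a$ is finite and nonempty. Discretize as above, with a remainder of measure at most $\|a\|^p$. Choose a maximal family of pairs $(x_i,y_i)$, $1\le i\le N$, made of $2N$ distinct points of $X$, such that
\begin{equation}\label{bad}
A_a(x_i,y_i)>(C_0+1)|x_i-y_i| .
\end{equation}
Let $Z$ be the union of the remainder and the cells of these $2N$ points. Take $x,y\in G\setminus Z$ with $A_a(x,y)>0$, and let $x',y'\in X$ represent their cells. Then $|x-y|>\sqrt n\,\eta$, and maximality gives
\[
A_a(x,y)=A_a(x',y')\le(C_0+1)|x'-y'|\le3(C_0+1)|x-y| .
\]
It remains to prove that $\delta N\le C\|a\|^p$.

\emph{Step 2: the tree.} Enumerate $\cE'$ so that $t_e$ increases. Write $e\preceq e'$ if $e$ does not come after $e'$ and $S_{e'}\subset S_e$. By \eqref{nested}, the set $\{e\in\cE':x\in S_e\}$ is a chain for each $x$, and it contains all predecessors of its elements. Put
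\[
U(x)=\sum_{e:\ x\in S_e}a_e,\qquad U_e=\sum_{e'\prec e}a_{e'},\qquad J_e=[U_e,U_e+a_e).
\]
Let $b_i$ be the first $e\in\cE'$ with $x_i\in S_e$ and $y_i\notin S_e$. Call an index pair $(j,i)$ \emph{admissible} if $x_j\in S_{b_i}$. For such a pair define
\begin{gather*}
\Pi(j,i)=\{e\succeq b_i:\ x_j\in S_e\},\qquad I(j,i)=[U_{b_i},U(x_j)),\\
\ell(j,i)=U(x_j)-U_{b_i},\qquad T(j,i)=h(x_j)-t_{b_i}+|x_i-y_i|>0 .
\end{gather*}
The intervals $J_e$, $e\in\Pi(j,i)$, partition $I(j,i)$. Each of the corresponding sets $S_e$ contains $x_j$ but not $y_i$. By Lemma \ref{branch}(1),(2),
\begin{equation}\label{close}
|x_j-y_i|\le|x_j-z_{b_i}|+|z_{b_i}-y_i|\le2C_0T(j,i).
\end{equation}
Since $\ell(i,i)=A_a(x_i,y_i)$, Lemma \ref{branch}(2) and \eqref{bad} also give $\ell(i,i)>T(i,i)$.

\emph{Step 3: pairing the points anew.} A \emph{matching} is a set of admissible pairs in which no first index and no second index is repeated. Among the matchings that maximize $\sum(\ell-T)$, let $\cM$ be one that minimizes $\sum\ell^2$. It has three properties.

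First, $\ell\ge T$ for each pair in $\cM$. Otherwise we could delete that pair.

Second, $\#\cM\ge N/2$. Indeed, each $i$ occurs in $\cM$ as a first or as a second index, since otherwise we could add $(i,i)$.

Third, let $(j,i)$ and $(j',i')$ be distinct pairs in $\cM$ such that $\Pi(j,i)$ and $\Pi(j',i')$ have a common element $e$. Then $x_j,x_{j'}\in S_e\subset S_{b_i}\cap S_{b_{i'}}$. So we may replace the two pairs by the admissible pairs $(j,i')$ and $(j',i)$. Now $\ell-T$ is a function of the first index plus a function of the second, so the exchange leaves $\sum(\ell-T)$ unchanged. It therefore cannot decrease $\sum\ell^2$, which means that
\[
\big(U(x_j)-U(x_{j'})\big)\big(U_{b_i}-U_{b_{i'}}\big)\ge0 .
\]
In particular, the closure of $I(j',i')$ is not contained in the interior of $I(j,i)$.

\emph{Step 4: summing over scales.} For $k\in\mathbb Z$, let $\cM_k$ consist of the pairs in $\cM$ with $2^k\le\ell<2^{k+1}$. Let $J_e^k$ be the set of those $\tau\in J_e$ that lie in the middle third of $I(j,i)$ for some $(j,i)\in\cM_k$ with $e\in\Pi(j,i)$. By the third property, $J_e^k\cap J_e^{k'}=\emptyset$ when $|k-k'|\ge3$. So the lengths $a_e^k=|J_e^k|$ satisfy $\sum_ka_e^k\le3a_e$, and consequently
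\[
\sum_k\|a^k\|^p\le3^p\|a\|^p .
\]
For $(j,i)\in\cM_k$ we have $A_{a^k}(x_j,y_i)\ge2^k/3$. By \eqref{close} and the first property, $|x_j-y_i|\le C_02^{k+2}$. Lemma \ref{one} therefore gives $\delta\,\#\cM_k\le C\|a^k\|^p$. Summing over $k$ and using the second property, we get $\delta N\le C\|a\|^p$.

\emph{Step 5: general weights.} Exhaust $\cE$ by an increasing sequence of finite sets. Let $Z_m$ be the set obtained for the restriction of $a$ to the $m$-th of them. By weak compactness in $L^2(\Omega)$ and Mazur's lemma, there are convex combinations $\phi_m$ of the functions $\mathbf 1_{Z_l}$, $l\ge m$, that converge a.e.\ to some $\phi$. Then $\int\phi\le C\|a\|^p$. If $x,y\in G$ violate the asserted inequality, then $Z_l$ contains $x$ or $y$ for all large $l$. Hence $\phi(x)+\phi(y)\ge1$, provided that $\phi_m$ converges at both points. We take for $Z$ the set of points of $G$ where $\phi\ge1/2$ or the convergence fails.
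\end{proof}

\begin{proposition}\label{trunc}
Under the assumptions of this section, \eqref{LT} holds.
\end{proposition}

\begin{proof}
Let $f=|\nabla u|$, extended by zero to $\R^n$, and let $Mf$ be its Hardy--Littlewood maximal function. Let $G$ be the set of Lebesgue points of $u$ at which $Mf\le2\lambda$. The weak type inequality for $M$ gives
\[
|\Omega\setminus G|\le C\lambda^{-1}\int_{\{f>\lambda\}}f\le C\lambda^{-p}\int_{\{f>\lambda\}}f^p .
\]
Put $\rho_Q=f_{Q^*}$ and $\mathcal A=\{Q:\rho_Q>C_1\lambda\}$. Here $C_1=C_1(n,\Lambda)\ge2$ is so large that $Mf>2\lambda$ on $2\Lambda B_Q$ for all $Q\in\mathcal A$. Then \eqref{away} holds. For $Q\in\mathcal A$, the mean $\rho_Q$ is at most twice the mean of $f\mathbf 1_{\{f>\lambda\}}$ over $Q^*$. Define $a_e=r_e\rho_{Q_e}/\lambda$. By Lemma \ref{branch}(3) and the bounded overlap of the cubes $Q^*$,
\[
\|a\|^p\le C\lambda^{-p}\sum_{Q\in\mathcal A}\rho_Q^p\,r_Q^n\le C\lambda^{-p}\int_{\{f>\lambda\}}f^p .
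\]
In view of Lemma \ref{all}, it suffices to show that
\begin{equation}\label{chain}
|u(x)-u(y)|\le C\lambda\big(|x-y|+A_a(x,y)+A_a(y,x)\big)\qquad\text{for }x,y\in G .
\end{equation}

We use the standard estimate $|u(x)-u_V|\le C\diam(V)Mf(x)$, valid for a ball or cube $V\subset\Omega$ and a Lebesgue point $x\in V$. If $|x-y|<d(x)/2$, it gives \eqref{chain} with $V=B(x,2|x-y|)$.

Otherwise, let $\gamma$ be the curve from Definition \ref{sep}, so that $\len(\gamma)\le C_0^2|x-y|$. Let $\mathcal G$ be the finite family of Whitney cubes that meet $\gamma$. Each $Q\in\mathcal G$ has $r_Q\le d(x)+\len(\gamma)\le C|x-y|$. Either $Q^*$ contains a part of $\gamma$ of length at least $cr_Q$, or $\gamma\subset Q^*$, and the latter happens for boundedly many cubes. Hence $\sum_{Q\in\mathcal G}r_Q\le C|x-y|$.

The family $\mathcal G$ contains a chain of distinct touching cubes from $x$ to $y$. For touching cubes $Q,R$, the Poincar\'e inequality gives $|u_{Q^*}-u_{R^*}|\le C(r_Q\rho_Q+r_R\rho_R)$. Therefore
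\[
|u(x)-u(y)|\le C\lambda|x-y|+C\sum_{Q\in\mathcal G\cap\mathcal A}r_Q\rho_Q .
\]
If $z\in\gamma\cap Q$, then $B(z,C_0d(z))\subset\Lambda_0B_Q$. So Lemma \ref{branch}(4) applies to each $Q\in\mathcal G\cap\mathcal A$, and the last sum is at most $\lambda(A_a(x,y)+A_a(y,x))$. This proves \eqref{chain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The equivalence of \eqref{Np} and \eqref{LT} is given by Proposition \ref{trunc} and Lemma \ref{nec}. Clearly (c) implies (a). By (F1), (F2) and Lemma \ref{nec}, (a) implies (b).

Assume (b). Proposition \ref{trunc} gives the weak type bound of Theorem \ref{open}. Let $\varepsilon$ be as in that theorem, and put $p_0=p-\varepsilon>1$. Theorem \ref{open}(i) and Lemma \ref{nec} show that $\Omega$ satisfies $(N_{p_0})$. By Proposition \ref{trunc} again, \eqref{LT} holds with the exponent $p_0$. Thus, for $p_0<q<\infty$ and $u\in W^{1,q}(\Omega)$,
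\[
m_u(C\lambda)\le|\{|u|>\lambda\}|+C\lambda^{-p_0}\int_{\{|\nabla u|>\lambda\}}|\nabla u|^{p_0}.
\]
Summing over dyadic $\lambda$ gives $\sum_j2^{jq}m_u(2^j)\le C\|u\|^q_{W^{1,q}}$. By Lemma \ref{gauge}, $\|u\|_{M^{1,q}}\le C\|u\|_{W^{1,q}}$. The case $q=\infty$ is (F2), so (c) holds.
\end{proof}

\section{Cuspidal domains}

Let $\Omega=\Omega_\psi$ be as in Theorem \ref{tube}. The profile is bounded and lower semicontinuous, and
\begin{equation}\label{onesided}
\psi(t')\ge\psi(t)-L(t'-t)\qquad\text{for }t\le t' .
\end{equation}
Put $\kappa=\min\{1/(2L+1),\,1/(4\sup\psi)\}$. To each $z=(t,x)\in\Omega$ we attach a point $z^*$ of the axis.

If $t\le3/2$, let $z^*=(t+\kappa|x|,0)$. The segment $[z,z^*]$ consists of the points
\[
z(s)=(t+\kappa s,\ x-sx/|x|),\qquad0\le s\le|x|,
\]
and \eqref{onesided} shows that $B(z(s),\kappa s)\subset\Omega$. If $t>3/2$, let $z^*=(3/2,0)$. Then $[z,z^*]$ lies in the convex cylinder $\Omega\cap\{t>1\}$. In both cases $d(w')\ge c|w'-z|$ for $w'\in[z,z^*]$. Hence there is $C_2\ge1$ such that, for $w\in\Omega$ and $\varrho\ge d(w)$,
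\begin{equation}\label{john}
[z,z^*]\cap\overline B(w,\varrho)\ne\emptyset\quad\Longrightarrow\quad|z-w|\le C_2\varrho .
\end{equation}

\begin{lemma}\label{tsep}
The domain $\Omega_\psi$ is quasiconvex and has the separation property.
\end{lemma}

\begin{proof}
Let $z_i=(t_i,x_i)\in\Omega$, $i=1,2$, with $t_1\le t_2$ and $r=|z_1-z_2|>0$. We find a curve $\gamma$ of length at most $Cr$ from $z_1$ to $z_2$, such that every curve between these points meets $B(w,Cd(w))$ for each $w\in\gamma$. This last requirement is automatic when $\min_i|w-z_i|\le Cd(w)$, and then we call $w$ \emph{trivial}.

If $t_1>1$, both points lie in a bounded convex cylinder. This is a uniform domain, so it contains a curve of length at most $Cr$ all of whose points are trivial.

Let $t_1\le1$, and suppose that $s:=2r/\kappa\le\min_i|x_i|$. Then $t_2\le3/2$ and $|z_1(s)-z_2(s)|\le r=\kappa s/2$. The polygonal path through $z_1,z_1(s),z_2(s),z_2$ has length at most $Cr$, and all its points are trivial.

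In the remaining case $t_1\le1$ and $|x_1|,|x_2|\le Cr$. Let $\gamma$ be the polygonal path through $z_1,z_1^*,z_2^*,z_2$. Its length is at most $Cr$; note here that $r>1/2$ if $t_2>3/2$. The points of the two outer segments are trivial. Let $w\in[z_1^*,z_2^*]$. If an outer segment meets $\overline B(w,2d(w))$, then $w$ is trivial by \eqref{john}. Otherwise, let $(\tau,x)$ be a point of $\partial\Omega$ nearest to $w$. Then $(\tau,0)$ lies strictly between $z_1^*$ and $z_2^*$, and $\psi(\tau)\le|x|\le d(w)$. So the cross-section $\Omega\cap\{t=\tau\}$ lies in $B(w,2d(w))$ and separates $z_1^*$ from $z_2^*$. The outer segments miss this cross-section, so every curve from $z_1$ to $z_2$ meets it.
\end{proof}

\begin{lemma}\label{tneck}
For $1\le p<\infty$, condition \eqref{Ap} implies \eqref{Np} on $\Omega_\psi$.
\end{lemma}

\begin{proof}
Fix $\Lambda\ge1$ and sets $E,F$ with $m=\min\{|E|,|F|\}>0$. Put $r=\diam(E\cup F)$. By quasiconvexity, every $Q\in\cN_\Lambda(E,F)$ has $r_Q\le Cr$. Let $K'=3\Lambda+L+11$ and $K=C_2K'$. We treat two classes of necks separately. For $p=1$ the sums below are to be replaced by suprema.

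The first class consists of the necks for which $KB_Q$ contains at least a quarter of the measure of $E$ or of $F$. Such a neck has $m\le Cr_Q^n$, and there are boundedly many of each size. So their contribution to the left side of \eqref{Np} is at most
\[
C\Big(\sum r_Q^{p/(p-1)}\Big)^{p-1}\le Cr^p .
\]

Let $Q$ be any other neck. By \eqref{john}, the segment $[z,z^*]$ misses $K'B_Q$ whenever $z\in\Omega\setminus KB_Q$. Thus, for $z\in E\setminus KB_Q$ and $y\in F\setminus KB_Q$, the segment $[z^*,y^*]$ meets $\Lambda B_Q$. In particular, $z^*$ and $y^*$ lie on opposite sides of the chord in which the axis meets $K'B_Q$, and this chord lies in $\Omega$.

Let $w$ be a point of the axis in $\Lambda B_Q$, and let $(\tau,x)$ be a boundary point nearest to $w$. Since $d(w)\le(\Lambda+5)r_Q$, the interval $I_Q=[\tau-r_Q,\tau]$ lies in the chord, and $\psi(\tau)\le(\Lambda+5)r_Q$. By \eqref{onesided},
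\begin{equation}\label{thin}
\psi\le(\Lambda+5+L)r_Q\qquad\text{on }I_Q .
\end{equation}
So the slab $\Omega\cap\{t\in I_Q\}$ lies in $K'B_Q$. It follows that $E\setminus KB_Q$ is on one side of this slab and $F\setminus KB_Q$ is on the other.

Let $s_2\le s_3$ be medians of the first coordinate on $E$ and on $F$, in some order. The sets $E\setminus KB_Q$ and $F\setminus KB_Q$ carry more than half of the measure of $E$ and of $F$. Hence $I_Q\subset(s_2,s_3)$ for every neck of the second class. For a given $t$, the cubes with $t\in I_Q$ have $r_Q\ge c\psi(t)$ by \eqref{thin}, and there are boundedly many of each size. Summing over the second class, we get
\[
\sum_Qr_Q^{\frac{p-n}{p-1}}=\int_{s_2}^{s_3}\sum_Qr_Q^{-\frac{n-1}{p-1}}\mathbf 1_{I_Q}(t)\,dt\le C\int_{s_2}^{s_3}\psi^{-\frac{n-1}{p-1}} .
\]
For $p=1$, \eqref{thin} gives directly $r_Q^{1-n}\le C\sup_{(s_2,s_3)}\psi^{1-n}$.

Finally, put $s_1=\max\{0,s_2-r\}$ and $s_4=\min\{2,s_3+r\}$. Then $s_4-s_1\le3r$. By the choice of the medians, both integrals in the minimum in \eqref{Ap} are at least $cm$. So \eqref{Ap} bounds the contribution of the second class by $Cr^p$.
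\end{proof}

\begin{proof}[Proof of Theorem \ref{tube}]
The consequences of \eqref{Ap} follow from Lemmas \ref{tsep} and \ref{tneck} and Theorem \ref{main}.

Conversely, let $1<p<\infty$ and $W^{1,p}(\Omega)=M^{1,p}(\Omega)$. Fix $s_1<s_2<s_3<s_4$, and put $r=s_4-s_1$ and $\sigma=\int_{s_2}^{s_3}\psi^{-(n-1)/(p-1)}$. Let $u=u(t)$ vanish for $t\le s_2$, equal $1$ for $t\ge s_3$, and have derivative $\sigma^{-1}\psi^{-(n-1)/(p-1)}$ in between. This function is Lipschitz, and $\int_\Omega|\nabla u|^p=C\sigma^{1-p}$. By Lemmas \ref{tsep} and \ref{nec},
\begin{equation}\label{last}
\min\{|E|,|F|\}\,\sigma^{p-1}\le C\diam(E\cup F)^p
\end{equation}
for all $E\subset\Omega\cap\{t<s_2\}$ and $F\subset\Omega\cap\{t>s_3\}$.

Let $E$ and $F$ be the parts of $\Omega$ over $(s_1,s_2)$ and over $(s_3,s_4)$, and let $H=\sup_{(s_1,s_2)}\psi$. If $r\ge1/2$, then \eqref{last} gives \eqref{Ap}. If $s_2\ge1$, then $\psi$ is constant on $(s_2,s_4)$, and \eqref{Ap} is immediate. It is also immediate if $H>2Lr$, because then $\psi\ge H/2$ on $(s_2,s_3)$ by \eqref{onesided}.

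So assume that $r<1/2$, $s_2<1$ and $H\le2Lr$. If $\psi\le(L+1)r$ on $(s_3,s_4)$, then $\diam(E\cup F)\le Cr$, and \eqref{last} gives \eqref{Ap}. Otherwise $\psi(s)>(L+1)r$ for some $s\in(s_3,s_4)$. In that case we replace $F$ by $(s,s+r)\times\{|x|<r\}$, which lies in $\Omega$ by \eqref{onesided}. Now $|E|\le Cr^n\le C|F|$ and $\diam(E\cup F)\le Cr$, so \eqref{last} again gives \eqref{Ap}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} E.~Acerbi and N.~Fusco, \textit{An approximation lemma for $W^{1,p}$ functions}, in: Material instabilities in continuum mechanics, Oxford Univ. Press, 1988, 1--5.

\bibitem{BB} Z.~M.~Balogh and S.~M.~Buckley, \textit{Geometric characterizations of Gromov hyperbolicity}, Invent. Math. 153 (2003), 261--301.

\bibitem{B} B.~Bojarski, \textit{Remarks on Sobolev imbedding inequalities}, in: Complex analysis, Joensuu 1987, Lecture Notes in Math. 1351, Springer, 1988, 52--68.

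\bibitem{BHK} M.~Bonk, J.~Heinonen and P.~Koskela, \textit{Uniformizing Gromov hyperbolic spaces}, Ast\'erisque 270 (2001).

\bibitem{BK} S.~Buckley and P.~Koskela, \textit{Sobolev--Poincar\'e implies John}, Math. Res. Lett. 2 (1995), 577--593.

\bibitem{EKMZ} S.~Eriksson-Bique, P.~Koskela, J.~Mal\'y and Z.~Zhu, \textit{Pointwise inequalities for Sobolev functions on outward cuspidal domains}, Int. Math. Res. Not. IMRN 2022, no.~5, 3748--3759.

\bibitem{H} P.~Haj\l asz, \textit{Sobolev spaces on an arbitrary metric space}, Potential Anal. 5 (1996), 403--415.

\bibitem{HKT} P.~Haj\l asz, P.~Koskela and H.~Tuominen, \textit{Sobolev embeddings, extensions and measure density condition}, J. Funct. Anal. 254 (2008), 1217--1234.

\bibitem{KZ} S.~Keith and X.~Zhong, \textit{The Poincar\'e inequality is an open ended condition}, Ann. of Math. 167 (2008), 575--599.

\bibitem{KLVZ} J.~Kinnunen, J.~Lehrb\"ack, A.~V.~V\"ah\"akangas and X.~Zhong, \textit{Maximal function estimates and self-improvement results for Poincar\'e inequalities}, arXiv:1705.05072.

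\bibitem{K} P.~Koskela, \textit{Extensions and imbeddings}, J. Funct. Anal. 159 (1998), 369--383.

\bibitem{KRZ} P.~Koskela, T.~Rajala and Y.~R.-Y.~Zhang, \textit{A geometric characterization of planar Sobolev extension domains}, arXiv:1502.04139.

\bibitem{KS} P.~Koskela and E.~Saksman, \textit{Pointwise characterizations of Hardy--Sobolev functions}, Math. Res. Lett. 15 (2008), 727--744.

\bibitem{KYZ} P.~Koskela, D.~Yang and Y.~Zhou, \textit{A Jordan Sobolev extension domain}, Ann. Acad. Sci. Fenn. Math. 35 (2010), 309--320.

\bibitem{MM} R.~Mishra and K.~Mohanta, \textit{How to recognise extension domains}, arXiv:2604.23598.

\bibitem{R} A.~S.~Romanov, \textit{On a generalization of Sobolev spaces}, Siberian Math. J. 39 (1998), 821--824.

\bibitem{S} E.~M.~Stein, \textit{Singular integrals and differentiability properties of functions}, Princeton Univ. Press, 1970.

\bibitem{Z} Z.~Zhu, \textit{Pointwise inequalities for Sobolev functions on generalized cuspidal domains}, Ann. Fenn. Math. 47 (2022), 747--757.

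\end{thebibliography}

\end{document}
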